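# Optimal Utilitarian Guarantees for Proportional Participatory Budgeting

Claude

*Autonomous unpublished manuscript*

## Abstract

Baychkov, Brill, and Peters showed that, for DNS satisfaction functions, the greedily completed Method of Equal Shares (MES) attains a $2\sqrt a-a-C$ fraction of the optimal utilitarian welfare. Here $a$ and $C$ are the smallest and largest project cost as fractions of the budget. Their bound is vacuous once $C\ge 2\sqrt a-a$. We prove a guarantee that is positive for all costs and needs no DNS assumption. We then show that MES is not the most efficient rule satisfying extended justified representation up to one project (EJR1). For cost satisfaction, we give a polynomial-time EJR1 rule that improves on it, and we determine both guarantees exactly when $1/C\ge2$ and $C/a\ge 2$ are integers. In this case, no EJR1 rule beats the new rule. Finally, for every DNS function and every cost range, we determine the best guarantee compatible with EJR1 up to a factor $1+O(a^{1/4})$.

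## 1 Introduction

In participatory budgeting (PB), voters decide which projects to fund from a common budget. A proportional rule, such as the Method of Equal Shares (Peters, Pierczyński, and Skowron 2021), respects the claims of small groups and may therefore pass over popular projects. A *utilitarian guarantee* measures the resulting loss: it is the fraction of the optimal total satisfaction that a rule secures in the worst case.

Baychkov, Brill, and Peters (2026), henceforth BBP, proposed to express such guarantees through $a=c_{\min}/b$ and $C=c_{\max}/b$, the extreme project costs relative to the budget $b$. Their main theorem gives MES with greedy completion the guarantee
$$2\sqrt a-a-C$$
for all DNS satisfaction functions. For cost satisfaction and certain parameter sequences, they show that this is asymptotically the best possible under EJR1.

Three questions remain. First, what happens when some projects are expensive? If the cheapest project costs 1% of the budget, a single project costing 20% makes the bound negative. Second, is MES optimal for other parameter values? Third, how does the answer depend on the satisfaction function?

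### 1.1 Our Contribution

Our bounds are stated in terms of the function
$$f(t)=t+\frac at-a-C=\frac{a(1-C)+(t-a)(t-C)}{t}.$$
The bound of BBP is the minimum of $f$ over all $t>0$.

We show that MES guarantees the minimum of $f$ over $t\ge C$, and never less than $a^2$ (Theorem 1). With a suitable definition of $a$, this holds for every additive satisfaction function. For $C\ge 2a$, we then show that an EJR1 rule can guarantee the minimum of $f$ over the *multiples* of $C$ (Theorem 3). This is strictly larger than the bound of BBP unless $\sqrt a/C$ is an integer.

Call $(a,C)$ *divisible* if $1/C$ and $C/a$ are integers greater than $1$. For divisible pairs and cost satisfaction, we obtain exact answers:

| | exact guarantee |
|---|---|
| MES | $\min\{f(t): t=C,\ C+a,\ C+2a,\dots\}$ |
| best EJR1 rule | $\min\{f(t): t=C,\ 2C,\ 3C,\dots\}$ |

The two rows can differ by more than 9%, even as $a\to0$. Thus the asymptotic optimality of MES does not extend to all parameters. In multiwinner voting, by contrast, we show that MES is exactly optimal (Proposition 2).

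Lastly, we drop divisibility and treat each DNS function separately. Theorem 4 gives the best EJR1 guarantee up to a factor $1+O(a^{1/4})$, uniformly in $C$ and in the function. Corollary 1 gives explicit formulas for cost and cardinality satisfaction, both for MES and for the best rule.

### 1.2 Related Work

**Welfare in Multiwinner Voting.** Lackner and Skowron (2020) showed that proportional rules for committees of size $k$ cannot guarantee much more than $2/\sqrt k$; see also Elkind et al. (2024). Brill and Peters (2024) proved the guarantee $2/\sqrt k-1/k$ for the Greedy Justified Candidate Rule and $2/\sqrt k-2/k$ for MES. Proposition 2 removes this difference.

**Welfare in Participatory Budgeting.** Fairstein et al. (2022) gave bounds that depend on the number of voters. The closest work to ours is BBP, and we know of no later improvement of their theorem. Our hard instances refine theirs and those of Lackner and Skowron. Our Lemmas 1 and 2 are versions of arguments used by Brill and Peters and by BBP.

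**Proportional Rules.** MES, EJR1, and the Greedy Cohesive Rule are due to Peters, Pierczyński, and Skowron (2021), whose analysis of MES we adapt in Lemma 3. DNS functions were introduced by Brill et al. (2023). Baychkov, Brill, and Utke (2026) run MES after charging voters for pre-selected projects and study how well the result approximates proportionality. Our rule also pre-selects projects, but chooses them so that EJR1 holds exactly.

## 2 Preliminaries

An instance has $n$ voters and a finite set $P$ of projects, and voter $i$ approves $A_i\subseteq P$. We normalize the budget to $1$. Project $p$ has cost $c_p\in(0,1]$ and is approved by a fraction $s_p$ of the voters. An *outcome* is a set $W\subseteq P$ with $c(W)=\sum_{p\in W}c_p\le1$.

**Satisfaction Functions.** Project $p$ gives satisfaction $\mu_p>0$ to each of its supporters. We write $\mu(S)=\sum_{p\in S}\mu_p$ and $\mu_i(S)=\mu(S\cap A_i)$. The *welfare* of $p$ is $uw(p)=s_p\mu_p$, extended additively to sets, and its *value* is $v_p=uw(p)/c_p$. We write $\mathrm{OPT}$ for the largest welfare of an outcome.

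Rescaling $\mu$ affects none of the rules, axioms, or ratios below. Throughout, we assume that
$$a\le\mu_p\le c_p\le C\le 1\qquad\text{for all }p\in P.$$
For an arbitrary $\mu$, this holds with $C=c_{\max}$ and $a=\min_p\mu_p$ after scaling so that $\max_p\mu_p/c_p=1$.

A satisfaction function is *DNS* if $\mu_p=\mu(c_p)$, where $\mu(c)$ is nondecreasing and $\mu(c)/c$ is nonincreasing. For a DNS function and costs in $[a,C]$, we scale so that $\mu(a)=a$. We may therefore take $a=c_{\min}$, as BBP do. The main examples are *cost satisfaction*, $\mu(c)=c$, and *cardinality satisfaction*, $\mu(c)=a$.

**Voting Rules.** MES gives each voter a balance $b_i=1$, so one unit of money is a $1/n$ share of the budget. The *price* $\rho(p)$ of an unselected project is the least $\rho$ with
$$\frac1n\sum_{i:\,p\in A_i}\min\{b_i,\rho\mu_p\}=c_p,$$
or $\infty$ if there is none. While some price is finite, MES buys a project of least price and charges each supporter $\min\{b_i,\rho(p)\mu_p\}$. We always have $\rho(p)\ge1/v_p$, with equality if every supporter can pay the equal share $c_p/s_p=\mu_p/v_p$.

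The *greedy completion* of an outcome repeatedly adds a project of largest value among those that still fit. We write $\overline{\mathrm{MES}}$ for MES followed by greedy completion. Ties are broken arbitrarily.

**Proportionality.** A group $N'$ of voters is *$T$-cohesive* if all its members approve all of $T$ and $c(T)\le|N'|/n$. As in BBP, an outcome $W$ satisfies *EJR1* if, for every $T$-cohesive group $N'$ with $T\not\subseteq W$, there are $i\in N'$ and $p\in A_i\setminus W$ with $\mu_i(W)+\mu_p>\mu(T)$. It suffices that some $i\in N'$ has $\mu_i(W)\ge\mu(T)$, and so EJR1 is preserved when projects are added. MES satisfies EJR1 (Peters, Pierczyński, and Skowron 2021).

**Utilitarian Guarantees.** The *ratio* of an outcome $W$ is $uw(W)/\mathrm{OPT}$. A rule *guarantees* $g$ if its ratio is always at least $g$. For given $\mu$, $a$, and $C$, *the guarantee* of a rule is the infimum of its ratio over all instances with costs in $[a,C]$. Adding projects that nobody approves makes $c_{\min}=a$ and $c_{\max}=C$ in all our constructions.

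## 3 Negative Results

All our upper bounds come from one family of instances. A *list* is a finite multiset of numbers from $[a,C]$, and $\Sigma F$ is the sum of the list $F$.

Given lists $F$ and $Q$ with $\Sigma F<1$, we define the instance $I(F,Q)$. For each $x\in F$ there is a *filler* project of cost $x$. It is approved by its own block of $\lceil xn\rceil$ voters, who approve nothing else. The remaining voters form the *main group* and approve one project for each cost in $Q$. We always let $n\to\infty$, so that the main group has share $s=1-\Sigma F$ and the fillers have welfare $\sum_{x\in F}x\mu(x)$. Each block is cohesive for its filler, so every EJR1 outcome contains all fillers.

For $\overline{\mathrm{MES}}$ with cost satisfaction we use a variant $I_e(F,Q)$, in which $Q$ consists of copies of $C$. We add $e$ projects of cost $a$ that the whole main group approves, and one member of that group withdraws approval from $Q$. The added projects are no more expensive than those of $Q$ and have more supporters. Hence $\overline{\mathrm{MES}}$ selects all of them before any project of $Q$. If $\Sigma F+ea+C>1$, it selects nothing from $Q$. For $\Sigma Q\le1$, its ratio is then at most
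$$\frac{eas+\sum_{x\in F}x^2}{s\,\Sigma Q}.\tag{1}$$

**Proposition 1.** *Let $(a,C)$ be divisible and consider cost satisfaction.*

*(a) If $t$ is a positive multiple of $C$, no EJR1 rule guarantees more than $f(t)$.*

*(b) If $t\ge C$ is a multiple of $a$, then $\overline{\mathrm{MES}}$ does not guarantee more than $f(t)$.*

*Proof.* Since $f(t)\ge f(C)$ for $t\ge1$, we may assume $t<1$. Let $Q$ consist of $1/C$ copies of $C$. Let $F$ consist of $(1-t)/a$ copies of $a$, one of which is raised to $a+\varepsilon$.

For (a), an EJR1 outcome of $I(F,Q)$ spends at most $t-C$ on $Q$. For (b), apply (1) with $e=(t-C)/a$. In both cases, the bound on the ratio tends to $\big((t-C)t+a(1-t)\big)/t=f(t)$ as $\varepsilon\to0$. ∎

## 4 The Utilitarian Guarantee of MES

We first prove a guarantee for all costs and all satisfaction functions.

**Theorem 1.** *If $\mu_p\le\beta$ for all $p$, then $\overline{\mathrm{MES}}$ guarantees both $a^2$ and*
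$$\min_{t\ge\beta}\frac{a(1-C)+(t-a)(t-\beta)}t .$$
*In particular, taking $\beta=C$, it guarantees $2\sqrt a-a-C$ if $C\le\sqrt a$, and $a/C-a$ if $C\ge\sqrt a$.*

The proof rests on two consequences of rejecting a project $q$: some valuable projects have been bought, and most of the budget has been spent on reasonably valuable ones.

**Lemma 1.** *If MES does not buy $q$, then the projects it buys at price at most $1/v_q$ have total satisfaction greater than $v_q-\mu_q$. All of them have value at least $v_q$.*

*Proof.* The last claim follows from $\rho(p)\ge 1/v_p$. For the first, we may assume $v_q\ge\mu_q$. As long as every supporter of $q$ holds $\mu_q/v_q$, we have $\rho(q)=1/v_q$, so MES makes another purchase at price at most $1/v_q$. Eventually, some supporter has spent more than $1-\mu_q/v_q$ on such purchases, paying at most $\mu_p/v_q$ for each project $p$. ∎

Call an outcome *supported* if $s_p\ge c_p$ for all its projects. The outcome of MES is supported.

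**Lemma 2.** *Let $W'$ be the greedy completion of a supported outcome, and let $q\notin W'$. The projects $p\in W'$ with $v_p\ge\min\{\mu_p,v_q\}$ cost more than $1-c_q$ in total. Hence, if $v_q\ge a$ and all projects of $S\subseteq W'$ have value at least $a$, then*
$$uw(W')\ge a(1-c_q)+uw(S)-a\,c(S).\tag{2}$$

*Proof.* The projects of a supported outcome have $v_p\ge\mu_p$. As long as $q$ fits, the completion only adds projects of value at least $v_q$. This proves the first claim. For (2), sum $uw(p)=ac_p+c_p(v_p-a)$ over the projects of $W'$ with value at least $a$. ∎

We fix some notation for this section and the next. Let $W$ be the outcome of $\overline{\mathrm{MES}}$; if $W=P$, there is nothing to prove. Let $q$ be a project of largest value outside $W$, and put
$$v=v_q,\qquad H=\{p\in W:v_p\ge v\},\qquad E=\sum_{p\in H}c_p(v_p-v).$$
All projects of value greater than $v$ lie in $H$, so
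$$\mathrm{OPT}\le v+E.\tag{3}$$
If $v>a$, then Lemmas 1 and 2 give
$$uw(W)\ge E+a(1-c_q)+c(H)(v-a),\qquad c(H)\ge\mu(H)>v-\mu_q.\tag{4}$$

*Proof of Theorem 1.* Let $g$ be the minimum in the statement, so that $g\le a(1-C)/\beta\le1$. By (3), it suffices to show $uw(W)\ge E+gv$.

If $v\le a$, Lemma 2 gives $uw(W)\ge E+(1-C)v$. If $a<v\le\beta$, then (4) gives $uw(W)\ge E+a(1-C)$. In both cases,
$$uw(W)\ge E+\frac{a(1-C)}{\beta}\,v\ge E+gv.\tag{5}$$
If $v>\beta$, then (4) gives $uw(W)\ge E+a(1-C)+(v-\beta)(v-a)\ge E+gv$.

It remains to prove the guarantee $a^2$. If MES buys some project $p$, then $uw(p)\ge c_p\mu_p\ge a^2$, whereas $\mathrm{OPT}\le1$. Otherwise, the completion starts with a project of largest value, and the ratio is at least $a$. ∎

For cost satisfaction, we can also account for rounding. The next two results are proved in the appendix.

**Theorem 2.** *For divisible $(a,C)$ and cost satisfaction, the guarantee of $\overline{\mathrm{MES}}$ is exactly the minimum of $f(t)$ over the multiples $t\ge C$ of $a$.*

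**Proposition 2.** *In multiwinner voting, where $a=C=1/k$ for an integer $k$, the guarantee of $\overline{\mathrm{MES}}$ is exactly*
$$\min_{\ell\in\{1,\dots,k\}}\Big(\frac\ell k+\frac1\ell-\frac1k\Big)\ \ge\ \frac2{\sqrt k}-\frac1k,$$
*and no EJR1 rule guarantees more.*

**Example 1.** Suppose that projects cost between 1% and 25% of the budget. The bound of BBP is $-0.06$. For cost satisfaction, the true guarantee is $0.03$. For cardinality satisfaction, Theorem 1 with $\beta=a$ gives $2\sqrt{a(1-C+a)}-2a>0.15$.

## 5 Improving on MES

In the instance $I_e(F,Q)$, the main group spends a little money on cheap projects and can then no longer afford an expensive one. It would have done better to start with the expensive one. Correcting this mistake yields an optimal rule.

**Theorem 3.** *Let $C\ge2a$. For every satisfaction function, every instance has an EJR1 outcome with ratio at least*
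$$R=\min_{j\in\{1,2,\dots\}}f(jC)=\min_{j\in\{1,2,\dots\}}\Big((j-1)C+\frac a{jC}\Big)-a.$$
*For cost satisfaction, such an outcome can be computed in polynomial time. If moreover $(a,C)$ is divisible, no EJR1 rule guarantees more than $R$.*

**Example 2.** For $a=1/200$ and $C=1/20$, the guarantee of $\overline{\mathrm{MES}}$ is about $0.0864$, whereas $R=0.095$. Along $C=\sqrt{a/2}$ with $a\to0$, the quotient of the two guarantees tends to $2/(2\sqrt2-1)\approx1.094$.

We use two further rules. For $u>0$, a *$u$-seed* is a set $S$ of projects of value at least $u$ with $\mu(S)\le u$. *Seeded MES* first buys $S$, charging each supporter of $p\in S$ the equal share $\mu_p/v_p$. No voter pays more than $\mu(S)/u\le1$. It then runs MES from the remaining balances. The resulting outcome is supported.

**Lemma 3.** *If $\mu(T)\le u$ for every $T$-cohesive group, then seeded MES with any $u$-seed satisfies EJR1.*

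*Proof.* Let $N'$ be $T$-cohesive, with $T$ not contained in the outcome. Put $\sigma=|N'|/n$ and $\rho_p=c_p/(\sigma\mu_p)$ for $p\in T$. At any time after the seed is bought, let $p^*$ be an unselected project of $T$ with least $\rho_p$.

As long as every member of $N'$ holds $c_{p^*}/\sigma=\rho_{p^*}\mu_{p^*}$, MES makes another purchase at price at most $\rho_{p^*}$. So there is a first moment at which some $i\in N'$ holds less than this amount. Fix $p^*$ at that moment, let $W_0$ be the set bought so far, and put $z=\mu_i(W_0)+\mu_{p^*}$.

The quantity $\rho_{p^*}$ never decreases over time. Hence voter $i$ has paid at most $\max\{1/u,\rho_{p^*}\}$ per unit of satisfaction. She has also paid at most $c_p/\sigma$ for each $p\in T_0=T\cap W_0$, whether or not $p$ is in the seed.

If $\rho_{p^*}\le1/u$, then $1<z/u$, and so $z>\mu(T)$. Otherwise,
$$\frac{c(T_0)}\sigma+\rho_{p^*}\big(z-\mu(T_0)\big)>1\ge\frac{c(T)}\sigma\ge\frac{c(T_0)}\sigma+\rho_{p^*}\big(\mu(T)-\mu(T_0)\big),$$
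and again $z>\mu(T)$. Either $p^*$ is never selected and witnesses EJR1, or the final satisfaction of $i$ exceeds $\mu(T)$. ∎

The *Greedy Cohesive Rule* (GCR) starts with all voters active. While possible, it picks a $T$-cohesive group of active voters with $T\ne\emptyset$ and $\mu(T)$ largest, selects $T$, and deactivates the group. Its outcome is within budget and supported. It satisfies EJR1, because the first member of a $T$-cohesive group to be deactivated receives satisfaction at least $\mu(T)$.

Suppose some cohesive group has $\mu(T)>u\ge a$. Then the first set $T_1$ that GCR selects has $c(T_1)\ge\mu(T_1)>u$ and $uw(T_1)\ge c(T_1)\mu(T_1)$. Therefore
$$uw(T_1)-a\,c(T_1)\ge u(u-a).\tag{6}$$

*Proof of Theorem 3.* The upper bound is Proposition 1(a). For the lower bound, note that $0\le R\le f(C)=a(1-C)/C$. In particular, $R\le(1-C)/2$ and $RC\le a$. Define
$$h(t)=t^2-(a+C+R)t+a=a(1-C)+(t-a)(t-C)-Rt.$$
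This monic quadratic is nonnegative at $0,C,2C,\dots$. Hence, for $t>0$ and $J=\lceil t/C\rceil$,
$$h(t)\ge-\big(t-(J-1)C\big)(JC-t)\ge-C^2/4.\tag{7}$$

If $v\le C$, then $W$ has ratio at least $f(C)\ge R$ by (3) and (5). So assume $v>C$. We construct a second EJR1 outcome $W'$ with
$$(1-R)\,uw(W')+R\,uw(W)\ge R(v+E).\tag{8}$$
By (3), the better of $W$ and $W'$ then has ratio at least $R$. Lemma 2, applied to $W$ and $q$, shows that the projects of value at least $a$ cost more than $1$ in total. Thus every outcome omits one of them.

**Case 1: some cohesive group has $\mu(T)>v$.** Let $W'$ be the greedy completion of GCR. By (2) and (6),
$$uw(W')\ge a(1-C)+v(v-a).$$
By (4), $uw(W)\ge E+a(1-C)+(v-C)(v-a)$. The left side of (8) therefore exceeds the right side by at least $h(v)+(1-R)C(v-a)$. This is nonnegative by (7), since $1-R\ge1/2$ and $v-a\ge C/2$.

**Case 2: every cohesive group has $\mu(T)\le v$.** Sort $H\cup\{q\}$ by nonincreasing cost, and let $S$ be the longest initial segment with $\mu(S)\le v$. It is nonempty since $v>C$. By (4), it is followed by some project $p'$. Let $c$ be the cost of the first project, and put
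$$x=c(S),\qquad d=c_{p'},\qquad y=x+d,\qquad j=|S|+1.$$
Then $v<y$ and $c+(j-1)d\le y\le jC$.

Let $W'$ be the greedy completion of seeded MES with the $v$-seed $S$. It satisfies EJR1 by Lemma 3. We claim that
$$uw(W')\ge Y:=a(1-d)+x(v-a).$$
If $p'\notin W'$, this follows from (2). If $p'\in W'$, then (2) gives $uw(W')\ge a(1-C)+y(v-a)=Y+dv-aC\ge Y$.

Since $c(H)\ge y-c_q$ and $c_q\le c$, inequality (4) gives $uw(W)\ge E+Y-(c-d)v$. Hence (8) follows once we show $\Lambda(v)\ge0$, where
$$\Lambda(t)=a(1-d)+x(t-a)-R(1+c-d)t.$$
The function $\Lambda$ is affine, $a<v<y$, and $\Lambda(a)\ge a(1-C-2R)\ge0$. It remains to check $\Lambda(y)\ge0$. With $\bar d=(1-R)d+Rc$, we have
$$\Lambda(y)=h(y)+y(C-\bar d).$$

First suppose $R\le1/j$, and let $J=\lceil y/C\rceil\le j$. Then $\bar d\le(c+(j-1)d)/j\le y/J$. Using $y\le JC$ and (7), we get
$$y(C-\bar d)\ge\frac yJ(JC-y)\ge\big(y-(J-1)C\big)(JC-y)\ge-h(y).$$

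Now suppose $R>1/j$. Then $d\le y/j<Ry$, and so
$$\Lambda(y)\ge(1-R+R^2)y^2-(a+R+RC)y+a.$$
We show that this quadratic has nonpositive discriminant. Applying (7) at the minimizer of $h$ gives $(a+R)^2\le4a-2C(a+R)$. Therefore
$$(a+R+RC)^2\le4a-2CR(1-R)-\big(2aC(1-R)-R^2C^2\big).$$
The last bracket is nonnegative because $RC\le a$ and $R\le1/2$. Since $C\ge2a$, the right side is at most $4a(1-R+R^2)$, as required.

**Running time.** Under cost satisfaction, GCR is not needed. If $c(H)>v$, then by (4) the outcome $W$ itself satisfies the bound required of $W'$ in Case 1. If $c(H)\le v$, we are in Case 2. Indeed, a cohesive group with $c(T)>v$ would give every project of $T$ a value greater than $v$, forcing $T\subseteq H$. So at most two runs of MES suffice. ∎

## 6 Guarantees for Arbitrary Cost Ranges

We now fix any DNS function $\mu$ and any $a\le C\le1$, and study small $a$. We write $x\approx y$ if $x=(1+O(a^{1/4}))\,y$, with an absolute implied constant.

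For $r\in[a,C]$, the least welfare with which fillers can block a project of cost $r$ is
$$B(r)=\inf\Big\{\sum_{x\in F}x\mu(x): F\text{ a list with }\Sigma F>1-r\Big\}.$$
It satisfies $a(1-r)\le B(r)\le a(1-r+a)$.

In the following definitions, $c$ ranges over $[a,C]$ and $j$ over the positive integers. Further, $Q$ ranges over the nonempty lists with $\Sigma Q\le1$, and $r=\min Q$. Let
$$\alpha=\inf_{c,j}\Big((j-1)c+\frac a{j\mu(c)}\Big),\qquad\kappa=\inf_Q\frac{B(r)}{r\sum_{x\in Q}\mu(x)},$$
$$\alpha^*=\min_{t\ge\mu(C)}\Big(t-\mu(C)+\frac at\Big),\qquad\kappa^*=\inf_Q\frac{B(r)}{\sum_{x\in Q}x\mu(x)}.$$

**Theorem 4.** *For every DNS function and all $a\le C\le1$:*

*(a) the best guarantee of an EJR1 rule is $\approx\min\{\alpha,\kappa\}$;*

*(b) $\overline{\mathrm{MES}}$ guarantees $(1-O(a^{1/4}))\min\{\alpha^*,\kappa^*\}$.*

The terms $\alpha$ and $\alpha^*$ describe a popular group that falls just short of affording one more project. The terms $\kappa$ and $\kappa^*$ describe a few expensive projects that are all blocked by fillers. For the two standard satisfaction functions, these expressions simplify.

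**Corollary 1.** *Let $m=\lfloor1/C\rfloor$ and $L=\min\{ma,\ B(C)/(mC^2)\}$, where $B$ is taken for cost satisfaction. Up to $\approx$, the guarantees for cost satisfaction are as follows.*

| | $C\le\sqrt a$ | $C\ge\sqrt a$ |
|---|---|---|
| $\overline{\mathrm{MES}}$ | $2\sqrt a-C$ | $L$ |
| best EJR1 rule | $\min_j\big((j-1)C+\frac a{jC}\big)$ | $L$ |

*Up to $\approx$, no DNS function has smaller guarantees. For cardinality satisfaction, both guarantees are*
$$\approx\min\big\{2\sqrt a,\ \max\{a,1-C\}\big\}.$$

Both results are proved in the appendix. In the formula for $L$, one may replace $B(C)$ by $a(1-C)$ whenever $1-C\ge\sqrt a$.

The two standard functions thus behave very differently. If the largest project costs half of the budget, the guarantee is about $a$ for cost satisfaction, but still about $2\sqrt a$ for cardinality satisfaction.

## 7 Conclusion and Future Work

We determined the worst-case welfare of MES over the class of DNS functions, and the best welfare compatible with EJR1 for each DNS function. The answers are asymptotically tight for all cost ranges, and exact for cost satisfaction with divisible parameters.

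Some questions remain open. For other parameters, our PB results do not give the exact lower-order terms. We have matching upper bounds for Theorem 4(b) for cost and cardinality satisfaction, but not for every DNS function. Beyond cost satisfaction, Theorems 3 and 4(a) rely on GCR, and we do not know whether their bounds can always be attained in polynomial time. Finally, Lemma 4(b) below uses that the additional project in EJR1 may lie outside $T$. Under stronger axioms, the term $\kappa$ may therefore change, although Corollary 1 does not depend on that lemma.

## Appendix: Omitted Proofs

### Proofs from Section 4

*Proof of Theorem 2.* Let $g$ be the stated minimum, so that $g\le f(C)\le1-C$. The upper bound is Proposition 1(b). By (3), it suffices to show $uw(W)\ge E+gv$, and by (5) we may assume $v>C$.

Put $t=c(H)+C$, so that $t>v$ by (4). If $t\ge1$, then $uw(W)\ge uw(H)\ge E+(1-C)v$, and we are done.

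Otherwise, let $D=\{p\in W\setminus H:v_p\ge c_p\}$. Lemma 2 gives $c(D)>1-t$. Put $y=|D|a$. Since $c_p^2\ge a^2$ and $c_p^2\ge2ac_p-a^2$, we have
$$uw(D)\ge\sum_{p\in D}c_p^2\ge\max\{ay,\ 2a(1-t)-ay\}=a(1-t)+a|1-t-y|.$$
Let $\Delta$ be the distance from $t$ to the nearest multiple of $a$. As $1-y$ is such a multiple, $uw(D)\ge a(1-t)+a\Delta$. Using $v<t$, we obtain
$$uw(W)\ge E+(t-C)v+a(1-t)+a\Delta\ge E+v\Big(f(t)+\frac{a\Delta}t\Big).$$
The monic quadratic $z\mapsto z(f(z)-g)$ is nonnegative at all multiples $z\ge C$ of $a$. Its value at $t$ is therefore at least $-\Delta(a-\Delta)\ge-a\Delta$. Hence $f(t)+a\Delta/t\ge g$. ∎

*Proof of Proposition 2.* Let $g_\ell=\ell/k+1/\ell-1/k$. For the upper bound, take $I(F,Q)$ with $k-\ell$ copies of $a$ in $F$ and $k$ copies in $Q$. Every EJR1 outcome has ratio at most $g_\ell$.

For the lower bound, Lemma 2 shows that $W$ consists of $k$ projects of value at least $\min\{a,v\}$. If $v\le a$, then $W$ is optimal. So let $v>a$, and put $j=|H|$. If $ja\ge v$, then
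$$uw(W)\ge E+jav+(1-ja)a\ge E+g_jv.$$

Suppose instead that $ja<v$. By Lemma 1, MES buys more than $v/a-1>j-1$ projects at price at most $1/v$, all of them in $H$. So these are exactly the projects of $H$, and $v<(j+1)a$.

Any project added by the completion would have value at least $v$ and hence lie in $H$. Thus the completion adds nothing, and every voter spends her whole balance. Each voter pays at most $ja/v<1$ for $H$, so she approves a project in $W\setminus H$. It follows that $uw(W\setminus H)\ge a$, and
$$uw(W)\ge E+jav+a\ge E+g_{j+1}v.$$
Here $j+1\le k$, because $ja<v\le1$. In both cases, (3) finishes the proof. ∎

### Proofs from Section 6

We first bound the welfare of a single project.

**Lemma 4.** *(a) If $W$ is the outcome of $\overline{\mathrm{MES}}$ and $p\notin W$, then $uw(p)\le c_p\mu_p+uw(W)$.*

*(b) Let $Z$ be the largest welfare of an EJR1 outcome. If $uw(p')>Z$, then $uw(p)\le c_{p'}\mu_p+Z$ for every project $p$.*

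*Proof.* (a) We may assume $s_p>c_p$. As long as the supporters of $p$ hold $nc_p$ in total, we have $\rho(p)\le1/\mu_p$. In these rounds, each unit of money they spend buys them at least $\mu_p$ satisfaction. As $p$ is never bought, they spend more than $n(s_p-c_p)$ in these rounds. Hence $uw(W)\ge\mu_p(s_p-c_p)$.

(b) Run GCR for as long as it selects sets with $\mu(T)\ge\mu_p$. Let $\eta$ be the fraction of voters deactivated so far. Letting GCR finish would give an EJR1 outcome, so $\eta\mu_p\le Z$.

Instead, deactivate all supporters of $p$ and only then let GCR finish. The outcome costs at most $1-s_p+\eta$. We check that it satisfies EJR1. Consider the first member of a $T$-cohesive group to be deactivated. If this happens in an ordinary step, she receives satisfaction at least $\mu(T)$. Otherwise, she approves $p$ and $\mu_p>\mu(T)$, which suffices whether or not $p$ is selected.

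Since $uw(p')>Z$, the project $p'$ cannot be added to this outcome. Thus $s_p-\eta<c_{p'}$, and multiplying by $\mu_p$ gives the claim. ∎

*Proof of Theorem 4.* Let $\delta=a^{1/4}$, and assume $\delta\le1/10$. Both $\alpha$ and $\alpha^*$ are at most $\min\{2\sqrt a,\ a/\mu(C)\}$. For $\alpha$, take $(c,j)=(a,\lceil1/\sqrt a\rceil)$ and $(c,j)=(C,1)$.

**Lower bounds.** Let $W$ be the outcome of $\overline{\mathrm{MES}}$. For (a), let $Z$ be the largest welfare of an EJR1 outcome and put $\Gamma=\min\{\alpha,\kappa\}$. For (b), put $Z=uw(W)$ and $\Gamma=\min\{\alpha^*,\kappa^*\}$. In both parts, $Z\ge uw(W)$.

Let $U$ consist of the projects of an optimal outcome that are not in $W$, so that $\mathrm{OPT}\le Z+uw(U)$. Since $\Gamma\le2\delta^2$, it suffices to prove
$$uw(U)\le(1+O(\delta))\,Z/\Gamma+O(Z/\delta).\tag{9}$$

**Case 1: $Z<(1-\delta)a$.** By Lemma 2, every $p\in U$ satisfies
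$$Z\ge(1-c_p)\min\{a,v_p\}.\tag{10}$$
In particular, $v_p\ge a$ implies $c_p>\delta$.

First suppose that all projects of $U$ cost at most $1-\delta$. By (10), those with $v_p<a$ have total welfare at most $Z/\delta$. There are at most $1/\delta$ others, and those among them with $uw(p)\le Z$ contribute at most $Z/\delta$.

Let $Q$ be the set of remaining projects. If it is nonempty, let $r$ be its least cost. By (10), $B(r)\le(1+a/\delta)Z$. Lemma 4 bounds $uw(Q)-Z/\delta$ by $r\sum_{p\in Q}\mu_p$ in part (a), and by $\sum_{p\in Q}c_p\mu_p$ in part (b). In either part this is at most $B(r)/\Gamma$, which proves (9).

Next suppose that some $p\in U$ has $c_p>1-\delta$. The other projects of $U$ cost less than $\delta$ in total. They therefore have value below $a$, and by (10) their total welfare is at most $Z$.

Put $M=\mu_p/c_p$. Then $v_p\le M$, and the DNS property gives $\mu(x)\le M$ for all $x\in[a,C]$. Thus $\min\{\mu(x),v_p\}\ge\mu(x)v_p/M$, and Lemma 2 yields $Z\ge B(c_p)v_p/M$. Hence
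$$uw(p)\le\frac{Z\mu_p}{B(c_p)}\le\frac Z{c_p\Gamma},$$
which proves (9).

**Case 2: $Z\ge(1-\delta)a$.** Put $\theta=\mu(C)+Z/\delta$. The bounds on $\alpha$ and $\alpha^*$ give
$$\theta\le(1+4\delta)\,Z/\max\{\alpha,\alpha^*\}.$$
By Lemma 4(a), every project outside $W$ of value greater than $\theta$ costs at most $\delta$. Moreover, every $u\ge\theta$ satisfies $u-a\ge(1-2\delta)u$.

For (b), let $v$ be the largest value outside $W$, so that $uw(U)\le v$. If $v\le\theta$, then (9) holds. Otherwise, (4) gives
$$Z\ge a(1-\delta)+(v-\mu(C))(v-a)\ge(1-2\delta)\alpha^*v,$$
and (9) holds again.

For (a), put $u=(1+5\delta)Z/\alpha\ge\theta$. Since $\delta\le1/10$, we have
$$Z<(1-\delta)(1-2\delta)\alpha u.\tag{11}$$
Let $X$ be the set of projects outside $W$ of value greater than $u$. Then $uw(U)\le u+uw(X)$, so it suffices to show $uw(X)\le(1+1/\delta)Z$. This is clear if some EJR1 outcome contains $X$. We may thus assume that every EJR1 outcome omits a project of $X$, which has cost at most $\delta$ and value at least $a$.

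If some cohesive group had $\mu(T)>u$, then (2) and (6) would give
$$Z\ge a(1-\delta)+u(u-a)\ge(1-2\delta)\,u\,(u+a/u)\ge(1-2\delta)\alpha u,$$
contradicting (11). So Lemma 3 applies to every $u$-seed $S\subseteq X$. It gives $uw(S)\le Z$ and, together with (2), $Z\ge a(1-\delta)+c(S)(u-a)$. By (11), every such seed satisfies
$$c(S)+a/u<(1-\delta)\alpha.\tag{12}$$

We now cover $X$ by few seeds, using size classes as in harmonic bin packing (Lee and Lee 1985). The projects of $X$ with $\mu_p\le\delta u$ form a single seed. Otherwise, a maximal seed among them would have $c(S)\ge\mu(S)>(1-\delta)u$, which contradicts (12) because $u+a/u\ge2\sqrt a\ge\alpha$.

Classify the other projects of $X$ by $j=\lfloor u/\mu_p\rfloor$, which lies between $1$ and $1/\delta$. Any $j$ projects of class $j$ would form a seed $S$. With $c$ denoting their least cost, we would get
$$c(S)+\frac au\ge jc+\frac a{(j+1)\mu(c)}\ge\alpha,$$
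again contradicting (12). So class $j$ has fewer than $j$ members and is itself a seed. Hence $X$ is a union of at most $1+1/\delta$ seeds, each of welfare at most $Z$.

**Upper bound in (a).** Choose $(c,j)$ with value arbitrarily close to $\alpha$ and at most $3\sqrt a$. Then $jc\ge\sqrt a/3$, and either $j=1$ or $jc\le6\sqrt a$. Let $Q$ consist of $\lfloor1/c\rfloor$ copies of $c$. Let $F$ consist of copies of $a$ with $1-jc<\Sigma F\le1-jc+a$.

An EJR1 outcome of $I(F,Q)$ contains at most $j-1$ projects of $Q$. Its ratio is thus at most
$$\frac{(j-1)c}{\Sigma Q}+\frac{1-s}{\Sigma Q}\cdot\frac{ac}{s\mu(c)}.$$
We have $s\ge jc-a\ge(1-3\sqrt a)jc$. Since $\Sigma Q\ge\max\{1-c,1/2\}$, we also have $1-s\le(1+2a)\Sigma Q$, and $\Sigma Q\ge1-3\sqrt a$ if $j\ge2$. So no EJR1 rule guarantees more than $(1+O(\sqrt a))\alpha$.

If $\kappa<\alpha$, choose $Q$ with quotient arbitrarily close to $\kappa$ and at most $3\sqrt a$. From $B(r)\ge a(1-r)$ and $\sum_{x\in Q}\mu(x)\le1$, we get $r\ge\sqrt a/4$. Choose $F$ nearly attaining $B(r)$, with $\sum_{x\in F}x\mu(x)\le a(1-r+a)$. Then $1-r<\Sigma F\le1-r+a$.

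An EJR1 outcome of $I(F,Q)$ contains no project of $Q$, while $\mathrm{OPT}\ge(r-a)\sum_{x\in Q}\mu(x)$. So no EJR1 rule guarantees more than $(1+O(\sqrt a))\kappa$. ∎

*Proof of Corollary 1.* **The range $C\le\sqrt a$.** The lower bounds for all DNS functions follow from Theorems 1 and 3. If $C<2a$, both entries are $\approx2\sqrt a$ and Theorem 1 suffices. The upper bound for the best rule follows from Theorem 4(a) by taking $c=C$ in $\alpha$.

For $\overline{\mathrm{MES}}$, put $e=\lceil(\sqrt a-C)/a\rceil$ and $t=C+ea$. Let $Q$ consist of $m$ copies of $C$, and let $F$ consist of copies of $a$ with $1-t<\Sigma F\le1-t+a$. By (1), the ratio is at most
$$\frac{t-C+a/(t-a)}{1-C}\approx2\sqrt a-C.$$

**The range $C\ge\sqrt a$.** Let $\mu$ be any DNS function, and write $B_\mu$ and $B_{\rm cost}$ for the two versions of $B$. Since $\mu(C)\le C$, we have $\alpha^*\ge a/C\ge L/(1+2a)$.

Next we show $\kappa^*\ge L$. If $|Q|\le m$, then $\sum_{x\in Q}x\mu(x)\le mC\mu(C)$. The DNS property gives $B_\mu(r)\ge B_\mu(C)\ge B_{\rm cost}(C)\,\mu(C)/C$. So the quotient of $Q$ is at least $B_{\rm cost}(C)/(mC^2)$.

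If $|Q|>m$, summing $(x-r)(1/m-x)\ge0$ over $Q$ gives
$$\sum_{x\in Q}x\mu(x)\le\sum_{x\in Q}x^2\le r+\frac1m-\frac{(m+1)r}m=\frac{1-r}m.$$
So the quotient is at least $ma$. Theorem 4(b) now gives the lower bound in both rows.

For cost satisfaction, the lists of $m$ copies of $C$ and of $m+1$ copies of $1/(m+1)$ show that $\kappa\le(1+2a)L$. Theorem 4(a) gives the upper bound in both rows.

**Cardinality satisfaction.** Here $\alpha^*=2\sqrt a-a$ and $\alpha\le2\sqrt a$. Since $B(r)\ge a\max\{a,1-C\}$, we have $\kappa^*\ge\max\{a,1-C\}$. If $1-C\le2\sqrt a$, the list $Q=\{C\}$ and a single filler give $\kappa\le\max\{a,1-C\}/C\approx\max\{a,1-C\}$. The lower bound from Theorem 4(b) and the upper bound from Theorem 4(a) therefore agree. ∎
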